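\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HS}{\mathcal{B}_2}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bnd}{\mathrm{bnd}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
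\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title{The translation invariant massive Nelson model: a short proof of
asymptotic completeness below the two-boson threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dybalski and M{\o}ller proved that a free particle linearly coupled to a
massive Bose field is asymptotically complete below the two-boson threshold,
at any coupling strength and total momentum. We give a short, self-contained
proof of their theorem, which covers the Nelson and polaron models with an
ultraviolet cutoff. It rests on the pull-through formula, a compactness
criterion in Fock space and a double Duhamel identity. No Mourre estimate,
propagation observable or localization in configuration space is needed. The
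necessary spectral information, including the absence of singular continuous
spectrum, comes out of the same argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Asymptotic completeness (AC) says that every state of a quantum system breaks
up, at large times, into stable constituents which move freely. For a confined
particle coupled to a massive Bose field this has been known since the work of
Derezi\'nski and G\'erard \cite{DG}, see also \cite{FGS02}. Much less is known
if the particle, which we call the electron, is free to move. The stable
constituents are then bosons and dressed electrons. The dispersion relations of
the latter, the mass shells, are given only implicitly. They need not be convex
and they may cross. These complications can be kept under control at weak
coupling \cite{AMZ,FGS04} or by truncating the boson number \cite{GMR}.

For the full model, with arbitrary coupling and total momentum, AC was proved
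by Dybalski and M{\o}ller \cite{DM} at all energies which are too low to
support two free bosons. To our knowledge theirs is still the only proof. It
starts from the Mourre estimate of M{\o}ller and Rasmussen \cite{MR}, derives
minimal velocity estimates, and uses them to construct local inverses of the
wave operators, which are then patched together. This requires an extensive
commutator calculus for partitions of unity in Fock space.

In this paper we prove the same theorem by a direct argument. Let $H(\xi)$ be
the Hamiltonian at total momentum $\xi$, acting on the Fock space $\cF$. The
interacting system accompanied by one free boson is described by the operator
$H^{(1)}(\xi)$ of multiplication by $H(\xi-k)+\omega(k)$ on
$L^2(\R^\nu;\cF)$. We compare the two by means of the map
$(A\psi)(k)=a(k)\psi$, whose adjoint is the identification in the definition of
the wave operators. The pull-through formula reads
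\begin{equation}\label{intro-pull}
 AH(\xi)-H^{(1)}(\xi)A=V,\qquad (V\psi)(k)=G(k)\psi,
\end{equation}
where $G$ is the coupling function. The proof has three steps.

First, \eqref{intro-pull} gives a compactness criterion. If
$\psi_n=f(H(\xi))\psi_n$ tends weakly to zero and
$f(H^{(1)}(\xi))A\psi_n\to0$, then $\psi_n\to0$ in norm. One may think of
$f(H^{(1)}(\xi))A$ as a detector for escaping bosons, which recognizes them by
the energy they leave behind.

Second, if $f$ is supported below the two-boson threshold, then
$f(H(\xi-k)+\omega(k))$ has finite rank. The operator
$K(t)=V^*\e^{\ii tH^{(1)}(\xi)}f(H^{(1)}(\xi))^2V$ is then a finite sum of
oscillatory integrals with values in the Hilbert--Schmidt class. Away from
countably many energies it satisfies $\int|t|\,\|K(t)\|\,dt<\infty$.

Third, let $\psi$ belong to the continuous subspace and be orthogonal to all
outgoing scattering states. Put $\psi_t=\e^{-\ii tH(\xi)}\psi$. By
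\eqref{intro-pull}, the vector $f(H^{(1)}(\xi))A\psi_t$ has one Duhamel
representation over the past and another over the future. Their scalar product
gives
\begin{equation}\label{intro-duhamel}
 \|f(H^{(1)}(\xi))A\psi_t\|^2
 =-\int_0^t ds\int_t^\infty ds'\,\la\psi_s,K(s'-s)\psi_{s'}\ra+o(1).
\end{equation}
The right-hand side vanishes along any sequence of times on which $\psi_t$
tends weakly to zero. By the first step $\psi=0$, which is AC.

The ingredients have the following origins. The scattering formalism is that of
\cite{HS,DG,DM}. The pull-through formula is a classical tool for these models
\cite{Fr}. It is the usual source of compactness in existence proofs for ground
states \cite{Ge,GLL,HHS}, and our criterion adapts that idea to states in the
continuum. Recently Schmidt \cite{Sch} used the formula together with the map
$A^*$ to study the bottom of the polaron spectrum at large momentum. Following
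a hypothetical missing state along a weakly null sequence is the idea of Enss
\cite{En}. Identity \eqref{intro-duhamel} is an instance of the double Duhamel
trick from nonlinear dispersive equations, see Tao \cite{Tao}. Our counting of
thresholds and our exclusion of flat bands are close to the corresponding
arguments in \cite{MR} and \cite[Appendix~L]{DM}. What we add is the
observation that these tools together replace all of the commutator analysis.
No result of the papers just named is assumed. Besides textbook analysis, we
use only Wiener's theorem and the Rellich--Kato theorem on analytic
eigenvalues.

The restriction on the energy is essential in the second step. Above the
two-boson threshold the system left behind by one boson can itself scatter, and
$f(H(\xi-k)+\omega(k))$ is no longer of finite rank. We have no result in that
regime.

Section~\ref{sec-prelim} introduces the model and states the theorem.
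Section~\ref{sec-compact} contains the compactness criterion, and
Section~\ref{sec-bands} describes $H^{(1)}(\xi)$ below the two-boson threshold.
The theorem is proved in Section~\ref{sec-AC}. Two short appendices record
elementary facts about Fock space and oscillatory integrals.

\section{Preliminaries and Results}\label{sec-prelim}

\subsection{Hamiltonian}

Let $\nu\geq1$, let $\fh=L^2(\R^\nu)$, and let
$\cF=\bigoplus_{n\geq0}\cF^{(n)}$ be the symmetric Fock space over $\fh$, with
vacuum $|0\ra$. We write $N=\dG(1)$, $\Pf=\dG(k)$, $\Hf=\dG(\omega)$,
$\phi(g)=a^*(g)+a(g)$ and $\la k\ra=(1+|k|^2)^{1/2}$. Scalar products are
linear in the second argument. The Hamiltonian and the total momentum act on
$\cH=L^2(\R^\nu_y)\otimes\cF$ by
\[
 H=\Omega(-\ii\nabla_y)+\Hf+\phi(\e^{-\ii k\cdot y}G),\qquad
 P=-\ii\nabla_y+\Pf .
\]
Take the Fourier transform in $y$ and use the total momentum $\xi$ as a
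variable in place of the electron momentum. This is the Lee--Low--Pines
transformation. It identifies $\cH$ with $L^2(\R^\nu_\xi;\cF)$, $P$ with $\xi$,
and $H$ with $\int^\oplus H(\xi)\,d\xi$, where
\[
 H(\xi)=\Omega(\xi-\Pf)+\Hf+\phi(G).
\]
The dispersion relations $\Omega,\omega\colon\R^\nu\to\R$ and the coupling
function $G$ are subject to two sets of conditions. We denote Sobolev spaces by
$\mathsf H^2$.

\begin{condition}[Minimal conditions]\label{cond-M}\leavevmode
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} $G\in L^2(\R^\nu)$. The function $\omega$ is continuous,
$m:=\inf\omega>0$, and $\omega(k_1+k_2)\leq\omega(k_1)+\omega(k_2)$.
\item\label{M2} $\Omega$ is smooth, and for some $\gamma\geq0$ we have
$\Omega(k)\geq C^{-1}\la k\ra^\gamma-C$ and
$|\partial^\alpha\Omega(k)|\leq C_\alpha\la k\ra^\gamma$ for all
multi-indices $\alpha$.
\item\label{M3} At least one of $\omega(k)$, $\Omega(k)$ tends to infinity as
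$|k|\to\infty$.
\end{enumerate}
\end{condition}

\begin{condition}[Regularity and symmetry]\label{cond-S}\leavevmode
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} $\omega$ and $\Omega$ are real analytic. For $\Omega$ this is
understood in the sense that $\kappa\mapsto H(\kappa,0,\dots,0)$ extends to a
holomorphic family of type (A) near the real axis.
\item\label{S2} $G\in\mathsf H^2_{\mathrm{loc}}(\R^\nu\setminus\{0\})$.
\item\label{S3} $\omega$, $\Omega$ and $G$ are invariant under
$\mathrm O(\nu)$.
\end{enumerate}
\end{condition}

\begin{remark}
These are Conditions 1 and 2 of \cite{DM} with several requirements dropped,
among them $\la k\ra^6G\in L^2$, strict subadditivity and the bounds on the
derivatives of $\omega$.

The second sentence of \ref{S1} is implicit in \cite{DM,MR}. Both papers ask
that $\Omega$ be real analytic, and use this to apply Kato's theory of
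holomorphic families to $H(\xi)$. See \cite[Section~2.3 and Appendix~L]{DM},
where exactly the family in \ref{S1} is treated as one of type (A). We spell
this reading out because pointwise analyticity alone does not control radii of
convergence at infinity, and we claim nothing without it. The property holds
whenever $\Omega$ extends holomorphically to a strip around $\R^\nu$ with the
bound $C\la\operatorname{Re}k\ra^\gamma$, as do $k^2/2M$ and $\sqrt{k^2+M^2}$.
\end{remark}

By \ref{M1}, \ref{M2} and the Kato--Rellich theorem, $H(p)$ is self-adjoint on
$\mathcal D=D(\la\Pf\ra^\gamma)\cap D(\Hf)$ for every $p\in\R^\nu$, and
$p\mapsto H(p)\in B(\mathcal D,\cF)$ is smooth. Hence the resolvent is smooth
in $p$ in operator norm. With $b=2\|G\|^2/m$ we have
$\phi(G)\geq-\frac m2N-b$. Adding a constant to $\Omega$ only shifts all
energies, so we may assume $\Omega\geq b+m/2$. Then
\begin{equation}\label{N-bound}
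 H(p)\geq\Omega(p-\Pf)-b+\tfrac m2N\geq\tfrac m2(N+1).
\end{equation}

Let $\Sigma_0(p)=\inf\sigma(H(p))$. The $n$-boson threshold is
\[
 \Sigma^{(n)}(\xi)=\inf_{k_1,\dots,k_n}
 \Bigl\{\Sigma_0\Bigl(\xi-\sum_{j=1}^nk_j\Bigr)+\sum_{j=1}^n\omega(k_j)\Bigr\}.
\]
Subadditivity gives $\Sigma^{(n)}\geq\Sigma^{(2)}$ for $n\geq2$. Directly from
the definition,
\begin{equation}\label{thresholds}
 \Sigma^{(2)}(\xi)\leq\Sigma^{(1)}(\xi-k)+\omega(k)\qquad
 \text{for all }\xi,k\in\R^\nu .
\end{equation}

\subsection{Extended Hamiltonian}

On $\cH\otimes\cF$ we set
\[
 H^\ex=H\otimes1+1\otimes\dG(\omega),\qquad P^\ex=P\otimes1+1\otimes\dG(k).
\]
The identification $I$, denoted by $\check\Gamma(1,1)^*$ in \cite{DM}, is the
closed operator from $\cH\otimes\cF$ to $\cH$ determined by
\[
 I\bigl(\Psi\otimes a^*(g_1)\cdots a^*(g_\ell)|0\ra\bigr)
 =a^*(g_1)\cdots a^*(g_\ell)\Psi .
\]
The operators $H^\ex$ and $P^\ex$ preserve each sector $\cH\otimes\cF^{(\ell)}$,
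and we again use the total momentum $\xi$ as a variable. At fixed $\xi$ the
operator $H^\ex$ acts on the $\ell$-th sector as multiplication by
$H(\xi-\sum_jk_j)+\sum_j\omega(k_j)\geq\Sigma^{(\ell)}(\xi)$. For $\ell=1$ we
obtain the fiber
\[
 H^{(1)}(\xi)=\int^\oplus\bigl(H(\xi-k)+\omega(k)\bigr)\,dk
 \qquad\text{on}\qquad \cG:=\cF\otimes\fh=L^2(\R^\nu;\cF).
\]
We define $A\colon D(N^{1/2})\to\cG$ and the bounded operator
$V\colon\cF\to\cG$ by
\[
 (A\psi)(k)=a(k)\psi,\qquad (V\psi)(k)=G(k)\psi .
\]
Then $A^*(\eta\otimes g)=a^*(g)\eta$. The map $I$ merely symmetrizes in the
boson momenta, which does not change $\xi$. Hence on the sector $\ell=1$ it acts
in every fiber as $A^*$. Lemma~\ref{lem-fock} and \eqref{N-bound} give
\begin{equation}\label{A-bound}
 \|A\psi\|^2\leq\tfrac2m\|H(\xi)^{1/2}\psi\|^2,\qquad
 \|A^*\Phi\|^2\leq\tfrac2m\|H^{(1)}(\xi)^{1/2}\Phi\|^2 .
\end{equation}

\subsection{Results}

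Let $E$ and $E^\ex$ be the joint spectral measures of $(P,H)$ and
$(P^\ex,H^\ex)$, and put
\[
 \Sigma_{\mathrm{pp}}=\{(\xi,\lambda)\mid\lambda\text{ is an eigenvalue of }
 H(\xi)\},\qquad
 \cR=\{(\xi,\lambda)\mid\lambda<\Sigma^{(2)}(\xi)\}.
\]
The space of dressed electrons is $\cH_\bnd=E(\Sigma_{\mathrm{pp}})\cH$. Its
fiber at $\xi$ is the closed span of all eigenvectors of $H(\xi)$, embedded
ones included. The spaces of asymptotic configurations are
$\cH_\pm=\cH_\bnd\otimes\cF$. The following is \cite[Theorem~2.3]{DM}.

\begin{theorem}\label{main}
Assume Conditions~\ref{cond-M} and~\ref{cond-S}. Then the wave operators
\begin{equation}\label{wave}
 W^\pm=\operatorname*{s-lim}_{t\to\pm\infty}\e^{\ii tH}I\e^{-\ii tH^\ex}
\end{equation}
exist on $E^\ex(\cR)\cH_\pm$ and map this space unitarily onto $E(\cR)\cH$:
\[
 W^{\pm*}W^\pm=E^\ex(\cR)|_{\cH_\pm},\qquad W^\pm W^{\pm*}=E(\cR).
\]
In particular, the scattering operator $W^{-*}W^+$ is unitary.
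\end{theorem}

Since $I$ is unbounded, the limit \eqref{wave} is taken on a dense domain and
extended by continuity. In \cite[proof of Theorem~7.2]{DM} the domain consists
of vectors with compact energy-momentum support. We prove convergence for all
vectors of $E^\ex(\cR)\cH_\pm$ in the form domain of $H^\ex$.

\section{Pull-through formula and compactness}\label{sec-compact}

In this section only Condition~\ref{cond-M} is used, and $p\in\R^\nu$ is
arbitrary. A vector has \emph{bounded energy} if its spectral measure, for
$H(p)$ or $H^{(1)}(p)$ as appropriate, has compact support.

\begin{lemma}\label{lem-pull}
Let $\psi\in\cF$ and $\Phi\in\cG$ have bounded energy. Then
$A\psi\in D(H^{(1)}(p))$, $A^*\Phi\in D(H(p))$, and
\begin{equation}\label{pull}
 AH(p)\psi-H^{(1)}(p)A\psi=V\psi,\qquad
 H(p)A^*\Phi-A^*H^{(1)}(p)\Phi=V^*\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\cG$ consist of the vectors with finitely many non-zero
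components $\Phi(k)^{(n)}(k_1,\dots,k_n)$, each compactly supported in all its
variables. If $G=0$, then $H^{(1)}(p)$ multiplies such a component by
\[
 \Omega(p-k-k_1-\dots-k_n)+\omega(k)+\omega(k_1)+\dots+\omega(k_n).
\]
So $\mathcal C$ is a core, and by the Kato--Rellich theorem it remains one for
$G\neq0$. The same symmetric function gives the action of the free part of
$H(p)$ on $\cF^{(n+1)}$. By \eqref{A-star}, $A^*$ therefore intertwines the
free parts on $\mathcal C$. Together with $[\phi(G),a^*(g)]=\la G,g\ra$ this
proves the second identity in \eqref{pull} on $\mathcal C$. Hence
\[
 \la A^*\Phi,H(p)\psi\ra-\la H^{(1)}(p)\Phi,A\psi\ra=\la\Phi,V\psi\ra
\]
for $\Phi\in\mathcal C$ and $\psi\in D(H(p))$. By \eqref{A-bound} this extends
to all $\Phi\in D(H^{(1)}(p))$. Both claims now follow from the
self-adjointness of $H^{(1)}(p)$ and $H(p)$.
\end{proof}

\begin{proposition}\label{prop-compact}
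Let $f\in C_0^\infty(\R)$ and let $\psi_n\in\cF$ tend weakly to zero. If
$f(H(p))\psi_n=\psi_n$ and $\|f(H^{(1)}(p))A\psi_n\|\to0$, then
$\|\psi_n\|\to0$.
\end{proposition}

\begin{proof}
Let $\mathcal K\subset B(\cF,\cG)$ be the norm closure of the finite sums
$\psi\mapsto\sum_iT_i\psi\otimes g_i$ with $T_i\in B(\cF)$ and $g_i\in\fh$. If
$T\colon\R^\nu\to B(\cF)$ is bounded and norm continuous, then the operator
$\psi\mapsto G(\cdot)T(\cdot)\psi$ lies in $\mathcal K$. Indeed, its norm is at
most $(\int|G|^2\|T\|^2\,dk)^{1/2}$, so we may cut off large $k$ and then
approximate $T$ uniformly by step functions.

Put $\chi=\one_{\supp f}(H(p))$. By \eqref{A-bound}, $A\chi$ is bounded. For a
continuous function $\varphi$ on $\R$ which vanishes at infinity, set
\[
 D_\varphi=\bigl(A\varphi(H(p))-\varphi(H^{(1)}(p))A\bigr)\chi,\qquad
 \|D_\varphi\|\leq2\|A\chi\|\,\|\varphi\|_\infty .
\]
If $\varphi(x)=(x-z)^{-1}$ with $z\notin\R$, then \eqref{pull} gives
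\[
 (D_\varphi\psi)(k)
 =-G(k)\bigl(H(p-k)+\omega(k)-z\bigr)^{-1}(H(p)-z)^{-1}\chi\psi ,
\]
so $D_\varphi\in\mathcal K$. By the Stone--Weierstrass theorem these functions
have dense span. Therefore $D_f\in\mathcal K$.

Given $\delta>0$, there is thus a finite rank orthogonal projection $\pi$ on
$\fh$ such that $\|(1\otimes(1-\pi))D_f\|\leq\delta$. We may assume
$\|\psi_n\|\leq1$. Since $A\psi_n=f(H^{(1)}(p))A\psi_n+D_f\psi_n$,
Lemma~\ref{lem-fock}(a) yields
\[
 \limsup_n\la\psi_n,\dG(1-\pi)\psi_n\ra
 =\limsup_n\|(1\otimes(1-\pi))A\psi_n\|^2\leq\delta^2 .
\]
The operators $N$ and $\dG(1-\pi)$ commute and have spectrum in
$\{0,1,2,\dots\}$, and $\Gamma(\pi)$ projects onto the kernel of the latter.
Hence, for every $M>0$,
\[
 1\leq\Gamma(\pi)\one_{[0,M]}(N)+\dG(1-\pi)+N/M .
\]
The first term has finite rank, so its expectation in $\psi_n$ tends to zero.
We obtain $\limsup_n\|\psi_n\|^2\leq\delta^2+\|A\chi\|^2/M$, where $\delta$ and
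$M$ are arbitrary.
\end{proof}

As a first application we recover the half of the HVZ theorem
\cite{Fr,Mo05,Mo06} which we need.

\begin{corollary}\label{cor-HVZ}
If $\lambda<\Sigma^{(1)}(p)$, then $\one_{(-\infty,\lambda]}(H(p))$ has finite
rank.
\end{corollary}

\begin{proof}
Choose $f\in C_0^\infty((-\infty,\Sigma^{(1)}(p)))$ equal to one on
$\sigma(H(p))\cap(-\infty,\lambda]$. Then $f(H^{(1)}(p))=0$. By
Proposition~\ref{prop-compact} the range of the projection contains no infinite
orthonormal sequence.
\end{proof}

\begin{lemma}\label{lem-large}
Suppose that $\Omega(k)\to\infty$ as $|k|\to\infty$. Let $\delta>0$ and
$\Lambda\in\R$. Then the set of those $p$ for which $\sigma(H(p))$ contains a
point $\lambda\leq\min\{\Lambda,\Sigma^{(1)}(p)-\delta\}$ is bounded.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor-HVZ} such a $\lambda$ has a normalized eigenvector
$\psi$. By \eqref{pull},
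$(H(p-k)+\omega(k)-\lambda)a(k)\psi=-G(k)\psi$, so
$\|a(k)\psi\|\leq|G(k)|/\delta$ for almost every $k$. If $|\Pf|>R^2$, then
there are more than $R$ bosons or one of them has $|k|>R$. Hence
\[
 \|\one_{\{|\Pf|>R^2\}}\psi\|^2
 \leq\bigl\la\psi,\dG\bigl(R^{-1}+\one_{\{|k|>R\}}\bigr)\psi\bigr\ra
 \leq\delta^{-2}\int\bigl(R^{-1}+\one_{\{|k|>R\}}\bigr)|G(k)|^2\,dk .
\]
Fix $R$, independently of $p$, so that this is at most $1/2$. Then
\eqref{N-bound} and $\Omega\geq0$ give
\[
 \Lambda+b\geq\la\psi,\Omega(p-\Pf)\psi\ra
 \geq\tfrac12\inf_{|q|\leq R^2}\Omega(p-q),
\]
which bounds $|p|$.
\end{proof}

\section{Structure of the spectrum}\label{sec-bands}

\subsection{Mass shells}

We write $\HS$ for the Hilbert space of Hilbert--Schmidt operators on $\cF$.
The next lemma shows that level crossings at non-zero momentum are harmless.

\begin{lemma}\label{lem-shells}
Let $p_0\neq0$ and $\lambda_0<\Sigma^{(1)}(p_0)$. There exist an open ball
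$U\subset\R^\nu\setminus\{0\}$ around $p_0$, a number
$\mu\in(\lambda_0,\Sigma^{(1)}(p_0))$, and a finite, possibly empty, family of
real analytic functions $S_j$ and smooth maps $\Pi_j\colon U\to\HS$ with the
following property. For $p\in U$ the spectrum of $H(p)$ below $\mu$ consists of
the numbers $S_j(|p|)$, and
\begin{equation}\label{shells}
 \one_{(-\infty,\mu)}(H(p))=\sum_j\Pi_j(p),\qquad
 H(p)\Pi_j(p)=S_j(|p|)\Pi_j(p).
\end{equation}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor-HVZ} we can choose $\mu\notin\sigma(H(p_0))$ in the given
interval. For $p$ near $p_0$ the operators $Q(p)=\one_{(-\infty,\mu)}(H(p))$
and $H(p)Q(p)$ are Riesz integrals over a fixed contour. So they are smooth in
norm, and $Q(p)$ has constant finite rank.

By \ref{S3}, $H(Op)=\Gamma(O)H(p)\Gamma(O)^*$ for $O\in\mathrm O(\nu)$, so the
spectrum depends only on $r=|p|$. The Rellich--Kato theorem
\cite[Sections II.6.1 and VII.3.1]{Ka} states that, for a self-adjoint
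holomorphic family in one parameter, a finite system of isolated eigenvalues of
finite multiplicity is locally given by real analytic functions. By \ref{S1}
the eigenvalues below $\mu$ are therefore given by distinct analytic functions
$S_1,\dots,S_n$ near $r_0=|p_0|$. After shrinking the neighbourhood, their
values are pairwise different for $r\neq r_0$. For such $r$ the eigenprojections
are
\[
 \Pi_j(p)=\frac{Q(p)\prod_{i\neq j}\bigl(H(p)Q(p)-S_i(r)\bigr)}
 {\prod_{i\neq j}\bigl(S_j(r)-S_i(r)\bigr)} .
\]
The denominator is $(r-r_0)^d$, for some $d\geq0$, times a non-vanishing
analytic function. The numerator is smooth, and it is $O(|r-r_0|^d)$ because
$\|\Pi_j(p)\|\leq1$. Thus its radial derivatives of order less than $d$ vanish
at $r=r_0$. By Taylor's formula with integral remainder, $\Pi_j$ extends
smoothly across $r=r_0$. The relations $\sum_j\Pi_j=Q$, $Q\Pi_j=\Pi_j$ and
$(HQ)\Pi_j=S_j\Pi_j$ persist by continuity and give \eqref{shells}.

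Finally, $\Pi_j$ has bounded rank, and hence so do its difference quotients and
derivatives of any fixed order. Since
$\|T\|_{\HS}\leq(\operatorname{rank}T)^{1/2}\|T\|$, it is smooth in $\HS$.
\end{proof}

We fix countably many of the sets $U\times(-\infty,\mu)$ from
Lemma~\ref{lem-shells} which together cover
$\{(p,\lambda)\mid p\neq0,\ \lambda<\Sigma^{(1)}(p)\}$. For given $\xi$, the
countably many analytic functions
\[
 \varepsilon(k)=S_j(|\xi-k|)+\omega(k),\qquad k\in\xi-U,
\]
will be called \emph{bands}.

\begin{lemma}\label{lem-bands}
\textup{(a)} For almost every $\xi$ no band is constant.

\textup{(b)} If $\xi\neq0$, each band has at most countably many critical
values.
\end{lemma}

\begin{proof}
(a) Suppose first that $\omega$ is not constant. As $\omega$ is even,
$\nabla\omega$ is not constant either. Fix $S_j$ and a point $p\in U$. If the
corresponding band is constant, then
$\nabla\omega(\xi-p)=S_j'(|p|)p/|p|$. This confines $\xi$ to the zero set of a
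non-trivial real analytic map, which has measure zero.

Now let $\omega$ be constant. Then $\Sigma^{(1)}$ is constant, and
$\Omega\to\infty$ by \ref{M3}. If some band were constant, there would be
$\lambda<\Sigma^{(1)}$ for which
\[
 Z=\{r>0\mid\lambda\in\sigma(H(r,0,\dots,0))\}
\]
has non-empty interior. By Lemma~\ref{lem-shells} and the identity theorem,
every accumulation point $r_0>0$ of $Z$ is an interior point. So the interior
of $Z$ is also closed in $(0,\infty)$, and $Z=(0,\infty)$. This contradicts
Lemma~\ref{lem-large}.

(b) An analytic function on an interval has at most countably many critical
values. Applied to the restriction of $\varepsilon$ to the line $\R\xi$, this
disposes of the critical points on that line. Off the line, $k$ and $\xi-k$ are
linearly independent. With $w(r)=\omega(r,0,\dots,0)$, the gradient
\[
 \nabla\varepsilon(k)=-S_j'(|\xi-k|)\frac{\xi-k}{|\xi-k|}+w'(|k|)\frac k{|k|}
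\]
can then vanish only if $S_j'(|\xi-k|)=w'(|k|)=0$. In that case
$\varepsilon(k)$ is the sum of a critical value of $S_j$ and a critical value
of $w$.
\end{proof}

\subsection{The Hamiltonian with one free boson}

For fixed $\xi$ we abbreviate $h(k)=H(\xi-k)+\omega(k)$.

\begin{definition}\label{def-regular}
An open interval $J\subset(-\infty,\Sigma^{(2)}(\xi))$ is \emph{regular} if
every $f\in C_0^\infty(J)$ admits a finite decomposition
\begin{equation}\label{decomp}
 f(h(k))=\sum_jF_j(k),\qquad h(k)F_j(k)=\varepsilon_j(k)F_j(k),
\end{equation}
where $F_j\in C_0^\infty(\R^\nu\setminus\{0\};\HS)$, and $\varepsilon_j$ is a
smooth real function without critical points on a neighbourhood of
$\supp F_j$.
\end{definition}

\begin{proposition}\label{prop-regular}
For almost every $\xi$ the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $H^{(1)}(\xi)$ has no eigenvalue below $\Sigma^{(2)}(\xi)$.
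\item All but countably many $\lambda<\Sigma^{(2)}(\xi)$ lie in a regular
interval.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi\neq0$ be such that no band is constant, and let
$\lambda<\Sigma^{(2)}(\xi)$. By \eqref{thresholds} we have
$\lambda-\omega(k)<\Sigma^{(1)}(\xi-k)$ for all $k$. So for $k\neq\xi$ the
point $(\xi-k,\lambda-\omega(k))$ lies in one of our sets
$U\times(-\infty,\mu)$.

(a) If $k\neq\xi$ and $\lambda\in\sigma(h(k))$, it follows that
$\varepsilon(k)=\lambda$ for some band. Level sets of bands have measure zero.
Hence $h(k)-\lambda$ is injective for almost every $k$.

(b) We exclude the critical values of all bands and the points of
$\sigma(h(0))\cup\sigma(h(\xi))$. By Lemma~\ref{lem-bands} and
Corollary~\ref{cor-HVZ}, this removes countably many
$\lambda<\Sigma^{(2)}(\xi)$. Let $\lambda$ be any other value. We claim that
for each $k_0\in\R^\nu$ there are an open ball $B\ni k_0$ and an open interval
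$J\ni\lambda$ such that
\begin{equation}\label{local}
 f(h(k))=\sum_jf(\varepsilon_j(k))\Pi_j(\xi-k),\qquad
 k\in B,\quad f\in C_0^\infty(J).
\end{equation}
Here the sum runs over finitely many bands without critical points in $B$, and
it is empty if $0\in B$.

If $\lambda\notin\sigma(h(k_0))$, the claim holds with an empty sum, by norm
continuity of the resolvent. Otherwise $k_0\neq0,\xi$, and we pick a set
$U\times(-\infty,\mu)$ containing $(\xi-k_0,\lambda-\omega(k_0))$. For small
$B$ and $J$, \eqref{local} follows from \eqref{shells}, and $0\notin B$. After
shrinking $B$ and $J$ again, the terms with $\varepsilon_j(k_0)\neq\lambda$
vanish. The remaining bands have no critical points in a small $B$, because
$\lambda$ is not a critical value. This proves the claim.

Fix $\lambda_1\in(\lambda,\Sigma^{(2)}(\xi))$. The closed set
$L=\{k\mid\Sigma_0(\xi-k)+\omega(k)\leq\lambda_1\}$ is bounded. This is clear
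if $\omega\to\infty$. If $\Omega\to\infty$, it follows from \eqref{thresholds}
and Lemma~\ref{lem-large} with $\Lambda=\lambda_1$ and
$\delta=\Sigma^{(2)}(\xi)-\lambda_1$. Cover $L$ by finitely many balls $B_l$ as
above, and choose $\theta_l\in C_0^\infty(B_l)$ with $\sum_l\theta_l=1$ on $L$.
Let $J$ be the intersection of the corresponding intervals and
$(-\infty,\lambda_1)$. If $f\in C_0^\infty(J)$, then $f(h(k))=0$ outside $L$,
so $f(h(k))=\sum_l\theta_l(k)f(h(k))$ for all $k$. Inserting \eqref{local} gives
\eqref{decomp}.
\end{proof}

\section{Wave operators and asymptotic completeness}\label{sec-AC}

We first work in a single fiber. Fix $\xi$ as in
Proposition~\ref{prop-regular} and write $H_\xi=H(\xi)$ and
$H_1=H^{(1)}(\xi)$. Let $\cG_\xi$ be the spectral subspace of $H_1$ for
$(-\infty,\Sigma^{(2)}(\xi))$. Let $\cF_\xi$ be the space of vectors in the
spectral subspace of $H_\xi$ for the same interval which are orthogonal to all
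eigenvectors. By \eqref{A-bound}, $A$ is bounded on $\cF_\xi$ and $A^*$ is
bounded on $\cG_\xi$.

\begin{proposition}\label{prop-exist}
For every $\Phi\in\cG_\xi$ the limits
\[
 W^\pm_\xi\Phi=\lim_{t\to\pm\infty}\e^{\ii tH_\xi}A^*\e^{-\ii tH_1}\Phi
\]
exist. They define isometries $W^\pm_\xi\colon\cG_\xi\to\cF_\xi$ which satisfy
$\e^{\ii sH_\xi}W^\pm_\xi=W^\pm_\xi\e^{\ii sH_1}$ for all $s\in\R$.
\end{proposition}

\begin{proof}
Consider the vectors $f(H_1)(\eta\otimes g)$, where $\eta\in\cF$,
$g\in C_0^\infty(\R^\nu)$, and $f\in C_0^\infty(J)$ for some regular $J$. By
Proposition~\ref{prop-regular} their span is dense in $\cG_\xi$. It suffices to
prove convergence and isometry for $\Phi$ in this span. By \eqref{decomp},
$\Phi_t:=\e^{-\ii tH_1}\Phi$ is then a finite sum
\begin{equation}\label{Phi-t}
 \Phi_t(k)=\sum_j\e^{-\ii t\varepsilon_j(k)}\Phi_j(k),\qquad
 \Phi_j\in C_0^\infty(\R^\nu\setminus\{0\};\cF),
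\end{equation}
with $\nabla\varepsilon_j\neq0$ on $\supp\Phi_j$. Each $\Phi_j$ has bounded
energy, since $h(k)\Phi_j(k)=\varepsilon_j(k)\Phi_j(k)$.

By \eqref{pull},
\[
 \frac d{dt}\,\e^{\ii tH_\xi}A^*\Phi_t=\ii\e^{\ii tH_\xi}V^*\Phi_t
 =\ii\e^{\ii tH_\xi}\sum_j\int\e^{-\ii t\varepsilon_j(k)}\,
 \overline{G(k)}\,\Phi_j(k)\,dk .
\]
The norm of this vector is integrable in $t$ by \ref{S2} and
Lemma~\ref{lem-osc}(b). So the limits exist, by Cook's argument. Next,
Lemma~\ref{lem-fock}(b) gives
\[
 \|A^*\Phi_t\|^2=\|\Phi\|^2+\sum_{i,j}\iint
 \e^{\ii t(\varepsilon_i(k)-\varepsilon_j(k'))}
 \la a(k')\Phi_i(k),a(k)\Phi_j(k')\ra\,dk\,dk' ,
\]
with integrable amplitudes. The double integrals tend to zero by
Lemma~\ref{lem-osc}(a). Hence $W^\pm_\xi$ is isometric.

The intertwining relation follows on replacing $t$ by $t+s$. It shows that
$W^\pm_\xi\Phi$ has the same spectral measure as $\Phi$. This measure has no
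atoms by Proposition~\ref{prop-regular}(a), so $W^\pm_\xi\Phi\in\cF_\xi$.
\end{proof}

\begin{theorem}\label{thm-fiber}
$\Ran W^\pm_\xi=\cF_\xi$.
\end{theorem}

\begin{proof}
We treat $W^+_\xi$. The argument for $W^-_\xi$ is the same with time reversed.
Suppose that $\cF_\xi\ominus\Ran W^+_\xi\neq\{0\}$. This space reduces $H_\xi$,
and its vectors give no spectral weight to countable sets. By
Proposition~\ref{prop-regular}(b) it contains a unit vector $\psi$ whose
spectral support is a compact subset of a regular interval $J$. Choose a real
$f\in C_0^\infty(J)$ with $f(H_\xi)\psi=\psi$, and set
\[
 \psi_t=\e^{-\ii tH_\xi}\psi,\qquad u(t)=\e^{\ii tH_1}f(H_1)A\psi_t .
\]

\emph{Step 1: two weak limits.} For every $\Phi\in\cG$, as $t\to\infty$,
\[
 \la\Phi,u(t)\ra=\la\e^{\ii tH_\xi}A^*\e^{-\ii tH_1}f(H_1)\Phi,\psi\ra
 \longrightarrow\la W^+_\xi f(H_1)\Phi,\psi\ra=0 .
\]
Thus $u(t)\to0$ weakly. Moreover, since $\psi$ has a continuous spectral
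measure, Wiener's theorem \cite[Theorem~XI.114]{RS} gives
$T^{-1}\int_0^T|\la\eta,\psi_t\ra|^2\,dt\to0$ for every $\eta\in\cF$. If
$(\eta_l)$ is an orthonormal basis, then
$\sum_l2^{-l}|\la\eta_l,\psi_t\ra|^2$ also has time average zero. So there are
times $t_n\to\infty$ such that $\psi_{t_n}\to0$ weakly.

\emph{Step 2: the kernel.} Applying \eqref{decomp} to $f^2$, we obtain
\[
 K(\tau):=V^*\e^{\ii\tau H_1}f(H_1)^2V
 =\sum_j\int\e^{\ii\tau\varepsilon_j(k)}|G(k)|^2F_j(k)\,dk .
\]
By \ref{S2} and \ref{S3}, $G$ is radial with profile in
$\mathsf H^2_{\mathrm{loc}}((0,\infty))$. This space is an algebra, so
$|G|^2F_j\in\mathsf H^2(\R^\nu;\HS)$. Each $K(\tau)$ is therefore
Hilbert--Schmidt, and by Lemma~\ref{lem-osc}(b)
\begin{equation}\label{K-bound}
 \int_0^\infty\!\!\int_0^\infty\|K(\tau+\tau')\|\,d\tau\,d\tau'
 =\int_0^\infty\tau\,\|K(\tau)\|\,d\tau<\infty .
\end{equation}

\emph{Step 3: the double Duhamel identity.} By \eqref{pull},
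$u'(s)=-\ii\e^{\ii sH_1}f(H_1)V\psi_s$. For $0<t<T$ it follows that
\[
 \la u(t)-u(0),\,u(T)-u(t)\ra
 =\int_0^tds\int_t^Tds'\,\la\psi_s,K(s'-s)\psi_{s'}\ra .
\]
As $T\to\infty$, the left-hand side tends to $\la u(0),u(t)\ra-\|u(t)\|^2$ by
Step~1. Substituting $s=t-\tau$ and $s'=t+\tau'$, we find
\[
 \|u(t)\|^2\leq|\la u(0),u(t)\ra|
 +\int_0^\infty\!\!\int_0^\infty
 \bigl\|K(\tau+\tau')\e^{-\ii\tau'H_\xi}\psi_t\bigr\|\,d\tau\,d\tau' .
\]
Now put $t=t_n$. The first term tends to zero by Step~1. The integrand tends to
zero pointwise, because $K(\tau+\tau')$ is compact and $\psi_{t_n}\to0$ weakly.
By \eqref{K-bound} and dominated convergence,
\[
 \|f(H_1)A\psi_{t_n}\|=\|u(t_n)\|\longrightarrow0 .
\]
Proposition~\ref{prop-compact} now gives $\|\psi_{t_n}\|\to0$, which
contradicts $\|\psi_{t_n}\|=1$.
\end{proof}

\begin{remark}
For $\Phi$ as in \eqref{Phi-t}, the function $t\mapsto\la\Phi,\Phi_t\ra$ is
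integrable by Lemma~\ref{lem-osc}(b). So $H_1$ is absolutely continuous on
$\cG_\xi$. By Theorem~\ref{thm-fiber}, for almost every $\xi$ the operator
$H(\xi)$ has no singular continuous spectrum below $\Sigma^{(2)}(\xi)$. In
\cite{MR} this is proved for every $\xi$ by Mourre's method.
\end{remark}

It remains to integrate over the total momentum.

\begin{proof}[Proof of Theorem~\ref{main}]
We decompose $E^\ex(\cR)\cH_\pm$ according to the number $\ell$ of free bosons.
The sectors $\ell\geq2$ do not contribute, because
$\Sigma^{(\ell)}\geq\Sigma^{(2)}$. The sector $\ell=0$ is $E(\cR)\cH_\bnd$, and
there $\e^{\ii tH}I\e^{-\ii tH^\ex}$ is the inclusion into $\cH$ for all $t$.

On $\cH\otimes\fh$ the projection $E^\ex(\cR)$ equals
$\one_{\cR}(P+k,H+\omega(k))$. By \eqref{thresholds},
$(p+k,\lambda+\omega(k))\in\cR$ implies $\lambda<\Sigma^{(1)}(p)$. By
Corollary~\ref{cor-HVZ} the range of this projection is therefore contained in
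$\cH_\bnd\otimes\fh$. So the sector $\ell=1$ of $E^\ex(\cR)\cH_\pm$ is the
whole range, which is $\int^\oplus\cG_\xi\,d\xi$. In summary,
\[
 E^\ex(\cR)\cH_\pm=E(\cR)\cH_\bnd\oplus\int^\oplus\cG_\xi\,d\xi,\qquad
 E(\cR)\cH=E(\cR)\cH_\bnd\oplus\int^\oplus\cF_\xi\,d\xi ,
\]
the second equality being the definition of $\cF_\xi$.

Let $\Psi=(\Psi_\xi)\in\int^\oplus\cG_\xi\,d\xi$ lie in the form domain of
$H^\ex$. The fibers of $\e^{\ii tH}I\e^{-\ii tH^\ex}\Psi$ are
$\e^{\ii tH(\xi)}A^*\e^{-\ii tH^{(1)}(\xi)}\Psi_\xi$. They converge to
$W^\pm_\xi\Psi_\xi$ for almost every $\xi$. By \eqref{A-bound} their squared
norms are bounded by the integrable function
$\frac2m\|H^{(1)}(\xi)^{1/2}\Psi_\xi\|^2$. By dominated convergence the limit
\eqref{wave} exists, and
\[
 W^\pm=1\oplus\int^\oplus W^\pm_\xi\,d\xi .
\]
By Proposition~\ref{prop-exist} and Theorem~\ref{thm-fiber}, almost every
$W^\pm_\xi$ is unitary from $\cG_\xi$ onto $\cF_\xi$. Hence $W^\pm$ is unitary
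from $E^\ex(\cR)\cH_\pm$ onto $E(\cR)\cH$.
\end{proof}

\appendix

\section{Fock space identities}

In terms of wave functions the operators $A$ and $A^*$ are given by
\begin{align}
 (a(k)\psi)^{(n)}(k_1,\dots,k_n)
 &=\sqrt{n+1}\,\psi^{(n+1)}(k,k_1,\dots,k_n),\label{A-def}\\
 (A^*\Phi)^{(n+1)}(k_1,\dots,k_{n+1})
 &=\frac1{\sqrt{n+1}}\sum_{i=1}^{n+1}
 \Phi(k_i)^{(n)}(k_1,\dots,\widehat{k_i},\dots,k_{n+1}),\label{A-star}
\end{align}
where the hat marks an omitted variable.

\begin{lemma}\label{lem-fock}
\textup{(a)} If $\psi\in D(N^{1/2})$ and $\pi$ is an orthogonal projection on
$\fh$, then $\|(1\otimes\pi)A\psi\|^2=\la\psi,\dG(\pi)\psi\ra$.

\textup{(b)} If $\Phi,\Phi'\in D(N^{1/2}\otimes1)$, then
\[
 \la A^*\Phi,A^*\Phi'\ra=\la\Phi,\Phi'\ra
 +\iint\la a(k')\Phi(k),a(k)\Phi'(k')\ra\,dk\,dk' .
\]
The integral converges absolutely, and
$\|A^*\Phi\|\leq\|((N+1)^{1/2}\otimes1)\Phi\|$.
\end{lemma}

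\begin{proof}
(a) By \eqref{A-def} and symmetry, both sides equal
$\sum_nn\|(\pi\otimes1\otimes\dots\otimes1)\psi^{(n)}\|^2$.

(b) Insert \eqref{A-star} in both factors. In the $(n+1)$-boson sector, the
$n+1$ terms with equal indices produce $\la\Phi,\Phi'\ra$, and by \eqref{A-def}
the $n(n+1)$ terms with different indices produce the double integral. By the
Cauchy--Schwarz inequality and (a), the $L^1$ norm of the integrand is at most
$\|(N^{1/2}\otimes1)\Phi\|\,\|(N^{1/2}\otimes1)\Phi'\|$. This justifies the
summation over $n$ and gives the last claim.
\end{proof}

\section{Oscillatory integrals}

\begin{lemma}\label{lem-osc}
Let $X$ be a separable Hilbert space, and let $F\in L^1(\R^d;X)$ have compact
support. Let $\varepsilon$ be a smooth real function without critical points on
a neighbourhood of $\supp F$, and put
$Y(t)=\int\e^{-\ii t\varepsilon(x)}F(x)\,dx$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
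\item $Y(t)\to0$ as $|t|\to\infty$.
\item If $F\in\mathsf H^2(\R^d;X)$, then
$\int_\R\la t\ra\|Y(t)\|\,dt<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each point of $\supp F$ we can take $\varepsilon$ as the first coordinate.
Smooth partitions of unity and changes of variables preserve the hypotheses on
$F$, so we may assume $\varepsilon(x)=x_1$. Then $Y$ is the Fourier transform
of $\rho(x_1)=\int F(x)\,dx_2\cdots dx_d$, and (a) is the Riemann--Lebesgue
lemma. In case (b) we have $\rho\in\mathsf H^2(\R;X)$, because $F$ has compact
support. Plancherel's theorem gives $\la t\ra^2Y\in L^2(\R;X)$. Since
$\la t\ra^{-1}\in L^2(\R)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\end{document}
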